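\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Schiffer's Problem for Smooth Diffraction Gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the field diffracted from one plane wave determines a perfectly conducting periodic grating. Parallel lines are the classical obstruction, and among polygonal profiles they are the only one away from Rayleigh frequencies. We show that this is false for smooth profiles. For a dense set of the oblique waves whose two first diffraction orders propagate, we construct two non-flat real analytic profiles with exactly the same diffracted field. They are not translates of each other, and the frequency is not a Rayleigh frequency. At normal incidence, no profile whose period is less than the wavelength is determined. We then prove that non-flat shallow profiles are determined, under any fixed height bound, by almost every oblique wave, and by every oblique wave for which one of the first orders is evanescent. In an explicit range no height bound is needed.
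\end{abstract}

\section{Introduction}\label{Introduction}
The recovery of a periodic surface from diffracted waves is a basic task in diffractive optics and optical metrology. One plane wave gives as many independent variables in the data as in the unknown profile, so it is natural to ask whether one wave is enough. This is the periodic form of Schiffer's problem. Bao \cite{Bao} showed that one wave suffices in an absorbing medium. In a lossless medium, Kirsch \cite{K94} proved uniqueness from all quasi-periodic incident fields. Hettlich and Kirsch \cite{HK} showed that finitely many waves suffice under an a priori bound on the height, and that one suffices if the bound is small compared with the wavelength. Some restriction is necessary, because two horizontal lines at a suitable distance reflect a plane wave in the same way.

Among polygonal profiles this flat example is essentially the only one. Away from Rayleigh frequencies, one wave determines a non-flat polygonal profile \cite{EY}. The remaining polygonal and polyhedral exceptions are studied in \cite{BZZ,EH}. These results rest on reflection in straight lines. To our knowledge it has remained open whether one wave determines a non-flat smooth profile.

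For bounded obstacles, counterexamples to Schiffer's problem were found recently \cite{Planar,WY}. There two nested nodal curves are deformed, and a further component, common to both obstacles, supplies the illumination that the curves require. Wu and Yang \cite{WY} conjecture that uniqueness holds for connected bounded $C^2$ obstacles. A grating profile is connected, so no auxiliary component is available in our problem.

The first aim of this paper is to answer the question for smooth gratings in the negative. For a dense set of the oblique waves whose orders $\pm1$ both propagate, Theorem \ref{Main} gives two disjoint non-flat analytic profiles with the same field. We borrow three ideas from \cite{WY}: to perturb two nodal curves at once, to use exponential weights, and to dispose of one scalar equation by conservation of flux. Our problem differs in that its obvious solutions are flat and the incident field cannot be adjusted. Non-flat solutions have to bifurcate, and the bifurcation equation is complex valued, so two real conditions must be met. Normal incidence is much simpler and is treated in Theorem \ref{Normal}.

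The second aim is to show that, for shallow gratings, the oblique examples are exceptional and their range cannot be enlarged. Theorem \ref{Unique} gives uniqueness under a nonresonance condition, with an arbitrary height bound in place of the small one in \cite{HK}. The condition holds for almost every wave, and for every oblique wave with an evanescent first order. Both aims are reached by continuing nodal curves into the complex domain, in the manner of Lewy \cite{Lewy} and Vekua \cite{Vekua}.

We now describe the problem. A {\it profile} is a real $2\pi$-periodic function $f\in C^2(\R)$, and it is {\it flat} if it is constant. Its graph is $\Gamma_f$, and $\Omega_f:=\{(x,y):y>f(x)\}$. For a wave number $k>0$ and an angle $\theta\in(-\pi/2,\pi/2)$ we put
$$
\alpha:=k\sin\theta,\qquad \beta:=k\cos\theta,\qquad
\beta_n:=\sqrt{k^2-(\alpha+n)^2}\quad(n\in\Z),
$$
where each root lies in $[0,\infty)$ or in $i(0,\infty)$. The order $n$ {\it propagates} if $\beta_n>0$ and is {\it evanescent} if $\im\beta_n>0$. One speaks of a {\it Rayleigh frequency} if some $\beta_n$ vanishes. The total field $u=u_f\in C^2(\Omega_f)\cap C(\overline{\Omega_f})$ satisfies
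\begin{eqnarray}
\Delta u+k^2u=0 &\quad\mbox{in}\quad& \Omega_f,\label{D1}\\
u=0 &\quad\mbox{on}\quad& \Gamma_f,\label{D2}\\
u=e^{i\alpha x-i\beta y}+\sum_{n\in\Z}A_ne^{i(\alpha+n)x+i\beta_ny}&\quad\mbox{for}\quad& y>\max f,\label{D3}
\end{eqnarray}
and $e^{-i\alpha x}u$ is $2\pi$-periodic in $x$. This describes a sound-soft surface, or a perfect conductor when the electric field is parallel to the grooves. The {\it data} are the values of $u$ on a horizontal line above the grating or, equivalently, all the coefficients $A_n$. The {\bf inverse problem} is the following.

\medskip
{\it For one fixed pair $(k,\theta)$, can two different non-flat profiles have the same data?}
\medskip

Section \ref{Preliminary} collects some preliminary results. In Section \ref{Nodal} we express the existence of a nodal curve as an equation in a Banach space. Section \ref{Nonuniqueness} contains the counterexamples and Section \ref{Uniqueness} the uniqueness theorem. Section \ref{Summary} summarizes the results and lists what remains open.

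\section{Preliminary results}\label{Preliminary}
\subsection{The direct problem}
We use the following theorem of Kirsch. The regularity at the boundary is standard elliptic theory.

\begin{lemma}[\cite{K93}]\label{Direct}
For every profile $f$ and every $(k,\theta)$, problem \eqref{D1}--\eqref{D3} has exactly one solution, and it belongs to $C^1(\overline{\Omega_f})$.
\end{lemma}

If $f$ is flat, then $A_n=0$ for all $n\ne0$. Conversely, if these coefficients vanish, then by analyticity $e^{-i\alpha x}u=e^{-i\beta y}+A_0e^{i\beta y}$ in $\Omega_f$, and $f$ is flat. Analyticity also shows that two profiles $f_1,f_2$ with the same data have the same field in $\{y>\max(f_1(x),f_2(x))\}$. Finally, the field of the translate $f(x-x_0)+y_0$ is
\begin{equation}\label{Translate}
e^{i\alpha x_0-i\beta y_0}\,u_f(x-x_0,y-y_0).
\end{equation}

\subsection{A normal form for the field}
The reflection $x\mapsto-x$ changes the sign of $\theta$. Except in Section \ref{NormalSection}, we therefore assume that $\alpha>0$. For $n\ge1$ let
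$$
p_n:=i\beta_n,\qquad q_n:=\overline{i\beta_{-n}},\qquad g_n:=p_n-q_n.
$$
Then $\re p_n\le0$ and $\re q_n\le0$. The next lemma follows at once from the definitions and from $|\alpha-n|<\alpha+n$.

\begin{lemma}\label{Exponents}
If $n+\alpha\le k$, then $\re p_n=\re q_n=0$ and $g_n=i(\beta_n+\beta_{-n})$. If $n+\alpha>k$, then $\re g_n<0$. For large $n$, the numbers $p_n+n$ and $q_n+n$ are values of functions holomorphic at $n=\infty$, where they equal $-\alpha$ and $\alpha$ respectively.
\end{lemma}

Given sequences $c=(c_n)_{n\ge1}$, $d=(d_n)_{n\ge1}$ and $\tau\in\R$, consider
\begin{equation}\label{Ansatz}
v(x,y)=\frac{\sin\beta(y-i\tau)}{\beta}+\sum_{n\ge1}\left(c_ne^{inx+p_ny}+\bar d_ne^{-inx+\bar q_ny}\right).
\end{equation}
In a half plane where the series converges, the function
\begin{equation}\label{ufromv}
u=-2i\beta e^{\beta\tau}e^{i\alpha x}v
\end{equation}
solves the Helmholtz equation and has the form \eqref{D3}. The vector field $\im(\bar u\nabla u)$ is periodic and divergence free, so it has the same flux through one period of every periodic graph. Computing on a horizontal line, we see that this flux vanishes exactly when
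\begin{equation}\label{Flux}
\sinh(2\beta\tau)=-2\beta\sum_{n\ge1}\left(|c_n|^2\re\beta_n+|d_n|^2\re\beta_{-n}\right).
\end{equation}
The sum has finitely many nonzero terms.

We shall use $\zeta=e^{ix-y}$ and $y$ as independent complex variables. Define
\begin{eqnarray*}
V(\zeta,Y)&:=&\frac{\sin\beta(Y-i\tau)}{\beta}+\sum_{n\ge1}\left(c_n\zeta^ne^{(p_n+n)Y}+\bar d_n\zeta^{-n}e^{(\bar q_n-n)Y}\right),\\
V^\sharp(\zeta,Y)&:=&\frac{\sin\beta(Y+i\tau)}{\beta}+\sum_{n\ge1}\left(d_n\zeta^ne^{(q_n+n)Y}+\bar c_n\zeta^{-n}e^{(\bar p_n-n)Y}\right).
\end{eqnarray*}
For real $x$ and $y$ we then have
\begin{equation}\label{Restrict}
v(x,y)=V(e^{ix-y},y),\qquad \overline{v(x,y)}=V^\sharp(e^{ix-y},y).
\end{equation}

\subsection{Holomorphic functions above a profile}
This subsection is needed only in Section \ref{Uniqueness}. Let $\|f\|_{C^2}\le1/2$. The domain
$$
D_f:=\{0\}\cup\{e^{ix-y}:y>f(x)\}
$$
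is star-shaped with respect to $0$. Let $\cH$ be the space of holomorphic functions in $D_f$ that vanish at $0$ and belong to $C^{1/2}(\overline{D_f})$, with the H\"older norm. The constants in the next two lemmas do not depend on $f$.

The first lemma is classical. It follows from Privalov's theorem on conjugate functions, because by the Kellogg--Warschawski theorem the Riemann maps of the domains $D_f$ that fix $0$ are uniformly bi-Lipschitz (see \cite[Chapter 3]{Pom}).

\begin{lemma}\label{Splitting}
The real-linear map $(\rho,\varphi,\psi)\mapsto(\rho+\varphi+\bar\psi)|_{\partial D_f}$ is an isomorphism of $\C\times\cH\times\cH$ onto $C^{1/2}(\partial D_f)$, with uniformly bounded inverse.
\end{lemma}

\begin{lemma}\label{Multiplier}
Let $(a_n)_{n\ge1}$ be given for large $n$ by a function holomorphic at infinity, with value $a_\infty$ there. Then multiplication of the $n$th Taylor coefficient by $a_n$ defines a uniformly bounded operator $A$ on $\cH$. If $\re a_n<0$ for $1\le n\le\infty$, then $\|e^{wA}\|\le Ce^{-\kappa w}$ for all $w\ge0$, with some $\kappa>0$.
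\end{lemma}

The proof is given in Section \ref{Appendix}. We write $\Lambda$ and $M$ for the operators with $a_n=p_n+n$ and $a_n=q_n+n$.

\section{The nodal curve problem}\label{Nodal}
A complex valued function usually vanishes only at isolated points. In this section we find a condition on $(c,d)$ under which \eqref{Ansatz} vanishes on a whole graph.

The parameter $\omega=(k,\theta)$ ranges over a closed disc $U$ on which $\alpha>0$, no $\beta_n$ vanishes, and $\max_U\beta\le2\min_U\beta$. We fix an integer $m\ge0$ and look for a graph near the height
$$
w:=2\pi m/\beta .
$$
Constants may depend on $U$ and $m$. We take $c$ and $d$ in the space $\cX$ of sequences with norm $\sum_{n\ge1}4^n|c_n|$, and we define $\tau$ by \eqref{Flux}. Then $v$ is real analytic for $y>-\log4$, and $\tau$ is a smooth function of $(c,d,\omega)$ that vanishes to second order at $c=d=0$. Smoothness is always meant in the real sense.

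\subsection{Formulation in a Banach algebra}
Let $r:=\exp(-1-\max_Uw)$, and let $\cW$ be the Banach algebra of Laurent series $\eta=\sum\eta_n\zeta^n$ with norm $\sum_{n\in\Z}\max(4^n,r^n)|\eta_n|$. Its elements are holomorphic in $r<|\zeta|<4$.

\begin{lemma}\label{Roots}
For small $(c,d)\in\cX^2$ there are unique small $\eta,\eta^\sharp\in\cW$ such that
\begin{equation}\label{RootEq}
V(\zeta,w+\eta(\zeta))=0,\qquad V^\sharp(\zeta,w+\eta^\sharp(\zeta))=0.
\end{equation}
They depend smoothly on $(c,d,\omega)$ and vanish for $c=d=0$.
\end{lemma}
\begin{proof}
The sequences $p_n+n$ and $q_n+n$ are bounded, and $\max_Uw\le2w$. Hence, for $\|\eta\|<1/10$,
$$
\|\zeta^ne^{(p_n+n)(w+\eta)}\|\le C4^n,\qquad
\|\zeta^{-n}e^{(\bar q_n-n)(w+\eta)}\|\le Ce^{n(1+2\|\eta\|)}\le Ce^{6n/5},
$$
and $e^{6/5}<4$. Since no $\beta_n$ vanishes, the exponents extend holomorphically to complex $\omega$ near $U$, and both norms remain $O(4^n)$ there. Treating $c,\bar c,d,\bar d$ as independent variables, we see that $V(\zeta,w+\eta)$ is an analytic $\cW$-valued function of $(c,d,\eta,\omega)$. For $c=d=0$ it equals $\beta^{-1}\sin\beta\eta$, whose derivative at $\eta=0$ is the identity. The implicit function theorem gives $\eta$, and in the same way $\eta^\sharp$.
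\end{proof}

We define the smooth map $F_w=(F_{w,n})_{n\ge1}$, with values in $\cX$, by
$$
F_{w,n}(c,d,\omega):=\eta^\sharp_n-\eta_n,\qquad n\ge1.
$$
By \eqref{RootEq}, its derivative in $(c,d)$ at $c=d=0$ is
\begin{equation}\label{Linear}
(c,d)\mapsto\left(c_ne^{(p_n+n)w}-d_ne^{(q_n+n)w}\right)_{n\ge1}.
\end{equation}

\subsection{Real nodal curves}
The equation $F_w=0$ involves only the positive powers of $\zeta$. We show that this is enough.

\begin{lemma}\label{RealCurve}
If $(c,d)$ is small enough and $F_w(c,d,\omega)=0$, then $v$ vanishes on the graph of a real analytic profile $f$. Moreover $f-w\to0$ in $C^2$ as $(c,d)\to0$.
\end{lemma}
\begin{proof}
Below, $o(1)$ refers to the limit $(c,d)\to0$ and is uniform in $x$ and $\omega$. Near the line $y=w$, the function $v$ tends to $\beta^{-1}\sin\beta y$ with all its derivatives. Thus $\re v=0$ defines an analytic periodic graph $y=f(x)$ with $\|f-w\|_{C^2}=o(1)$. Write $v(x,f(x))=ih(x)$ with $h$ real. We must show that $h=0$. Let $\langle\cdot\rangle$ denote the mean over a period, and let $\|h\|^2=\langle h^2\rangle$.

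The curve $\zeta(x)=e^{ix-f(x)}$ lies in $r<|\zeta|<4$ and winds once around $0$. Since $\partial_YV=1+o(1)$ for $Y=w+o(1)$, and likewise for $V^\sharp$, equations \eqref{Restrict} and \eqref{RootEq} give on this curve
$$
ih=(1+o(1))(f-w-\eta),\qquad -ih=(1+o(1))(f-w-\eta^\sharp).
$$
Therefore $E:=\eta^\sharp-\eta$ satisfies $E(\zeta(x))=2ih(x)(1+o(1))$.

Because $F_w=0$, the function $E$ is holomorphic in $|\zeta|>r$, including infinity. We apply Cauchy's formula to $E$ and to $E^2$, using $d\zeta/\zeta=i(1+if')\,dx$. This yields
\begin{equation}\label{Cauchy}
E(\infty)=2i\langle h\rangle+o(1)\|h\|,\qquad E(\infty)^2=-(4+o(1))\|h\|^2 .
\end{equation}
By \eqref{Flux}, the flux of $\im(\bar u\nabla u)$ through $\Gamma_f$ is zero. In terms of $v$ this reads
$$
\big\langle h\,\big[\re(v_y-f'v_x)+\alpha f'h\big]\big\rangle=0 .
$$
The square bracket is $1+o(1)$, so $\langle h\rangle=o(1)\|h\|$. Now \eqref{Cauchy} gives $\|h\|^2=o(1)\|h\|^2$, and hence $h=0$.
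\end{proof}

\section{Nonuniqueness for the inverse problem}\label{Nonuniqueness}
\subsection{Reduction to one complex equation}
Let $U$ be as in Section \ref{Nodal}, and assume in addition that
\begin{equation}\label{Window}
1+\alpha<k<2+\alpha\qquad\mbox{on } U.
\end{equation}
Then $p_1$ and $q_1$ are imaginary, and $\re g_n<0$ for $n\ge2$. Fix $m\ge1$ and $w=2\pi m/\beta$. We seek nodal curves near both heights $0$ and $w$, that is, solutions of
\begin{equation}\label{System}
F_0(c,d,\omega)=0,\qquad F_w(c,d,\omega)=0.
\end{equation}

We prescribe $c_1=z\in\C$ and first omit the single equation $F_{w,1}=0$. By \eqref{Linear}, the linearization of the other equations determines $d_1$. For $n\ge2$ it acts on $(c_n,d_n)$ by uniformly bounded $2\times2$ matrices with determinant
$$
e^{(q_n+n)w}\,(e^{g_nw}-1).
$$
These determinants are bounded away from zero, since $\re g_n<0$ and $g_n\to-2\alpha$. The implicit function theorem gives a unique small solution $(c,d)$, which depends smoothly on $(z,\omega)$.

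Multiplying $c_n$ and $d_n$ by $e^{ins}$, $s\in\R$, amounts to replacing $\zeta$ by $e^{is}\zeta$. By uniqueness, this is the effect of replacing $z$ by $e^{is}z$. Hence, in the Taylor expansions of $c$, $d$, $\eta$ and $\eta^\sharp$, the coefficient of $z^a\bar z^b$ has only the component with index $n=a-b$.

From now on $z=\varepsilon$ is real. The omitted quantity $F_{w,1}$ is odd in $\varepsilon$, and $d_1=\varepsilon+O(\varepsilon^3)$. By \eqref{Linear} we can therefore write
\begin{equation}\label{Reduced}
F_{w,1}=\varepsilon e^{(p_1+1)w}\left(1-e^{-g_1w}+\varepsilon^2\gamma(\varepsilon,\omega)\right),
\qquad c_2=\varepsilon^2\xi(\varepsilon,\omega),
\end{equation}
with smooth functions $\gamma$ and $\xi$.

\begin{lemma}\label{Coefficient}
Suppose that $e^{g_1w}=1$. Put $P:=e^{(p_2-2p_1)w}$ and $Q:=e^{(q_2-2p_1)w}$. Then $|P|<|Q|\le1$, and
$$
\xi(0,\omega)=g_1\,\frac{1-Q}{P-Q},\qquad
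\gamma(0,\omega)=g_1(g_1+g_2)\,\frac{(1-P)(1-Q)}{P-Q}.
$$
\end{lemma}
\begin{proof}
The inequalities follow from Lemma \ref{Exponents}. We first expand \eqref{RootEq} at height $0$, using $d_1=c_1+O(\varepsilon^3)$ and $\tau=-(\beta_1+\beta_{-1})|c_1|^2+O(\varepsilon^4)$. To first order, both $\eta$ and $\eta^\sharp$ equal $-c_1\zeta-\bar c_1\zeta^{-1}$. At second order their constant terms are multiples of $|c_1|^2$, and
$$
\eta_2=-c_2+(p_1+1)c_1^2+O(\varepsilon^4),\qquad
\eta^\sharp_2=-d_2+(q_1+1)c_1^2+O(\varepsilon^4).
$$
Thus $F_{0,2}=0$ gives
\begin{equation}\label{Second}
c_2-d_2=g_1c_1^2+O(\varepsilon^4).
\end{equation}
At third order, two terms in the coefficient of $\zeta$ in $V(\zeta,\eta)$ involve $c_2$. They are $-(p_2+2)c_2\bar c_1$ and $(\bar q_1-1)\bar c_1\eta_2$. The other nonlinear terms are multiples of $|c_1|^2c_1$. The same applies to $V^\sharp$, so
\begin{eqnarray*}
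\eta_1&=&-c_1+(p_2+\bar q_1+1)c_2\bar c_1+C_1|c_1|^2c_1+O(\varepsilon^5),\\
\eta^\sharp_1&=&-d_1+(q_2+\bar p_1+1)d_2\bar c_1+C_2|c_1|^2c_1+O(\varepsilon^5).
\end{eqnarray*}
We subtract, and use \eqref{Second} and $\bar q_1-\bar p_1=g_1$. This gives
\begin{equation}\label{Third}
F_{0,1}=c_1-d_1-(g_1+g_2)c_2\bar c_1+C_3|c_1|^2c_1+O(\varepsilon^5),
\end{equation}
where $C_3$ depends only on $\omega$.

At height $w$ we substitute $\zeta=e^{-w}\zeta'$ and $Y=w+Y'$. Then $V$ and $V^\sharp$ keep their form, with the same $\tau$ and with coefficients $c_n'=c_ne^{p_nw}$, $d_n'=d_ne^{q_nw}$. We have $|c_1'|=|c_1|$, and $d_1'=c_1'+O(\varepsilon^3)$ because $e^{g_1w}=1$. So the same computation applies. It gives \eqref{Second} and \eqref{Third} for the primed coefficients, with $e^{-w}F_{w,1}$ on the left of \eqref{Third} and with the same $C_3$.

Write $\xi=\xi(0,\omega)$. As $\varepsilon\to0$ we have $c_2'/c_1'^2\to P\xi$ and, by \eqref{Second}, $d_2'/c_1'^2\to Q(\xi-g_1)$. The primed form of \eqref{Second} becomes $P\xi-Q(\xi-g_1)=g_1$, which is the formula for $\xi$.

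Finally, divide the two forms of \eqref{Third} by $c_1$ and $c_1'$, and subtract. Since $F_{0,1}=0$ and $d_1'/c_1'=d_1/c_1$, we obtain $\gamma(0,\omega)=(g_1+g_2)(1-P)\xi$.
\end{proof}

\subsection{Main result on nonuniqueness}
We can now construct the examples.

\begin{theorem}\label{Main}
Let $\mathcal O$ be a nonempty open subset of $\{(k,\theta):\theta\ne0,\ k(1-|\sin\theta|)>1\}$, and let $\delta>0$. There are $(k,\theta)\in\mathcal O$, with $\beta_n\ne0$ for all $n$, and real analytic profiles $f_1<f_2$ such that
$$
u_{f_1}=u_{f_2}\quad\mbox{in }\Omega_{f_2}.
$$
Neither profile is flat, neither is a translate of the other, and $\max|f_j''|<\delta$ for $j=1,2$.
\end{theorem}
\begin{proof}
{\it Step 1: scaling.} We shrink $\mathcal O$ to a small disc on which no $\beta_n$ vanishes, and we may assume that $\theta>0$. There is an integer $J\ge1$ with $J+\alpha<k<J+1+\alpha$ on this disc. We look for profiles of period $2\pi/J$. Dilation by $J$ turns them into $2\pi$-periodic profiles and replaces $k$ and $\alpha$ by $k/J$ and $\alpha/J$. Since $J+1\le2J$, it suffices to work on a disc $U$ as in Section \ref{Nodal} on which \eqref{Window} holds.

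{\it Step 2: coordinates.} Let $b_n:=\beta_n/\beta$, so that $b_n^2=1-(2n\alpha+n^2)/\beta^2$. Then $(b_1,b_{-1})$ are smooth coordinates on $U$, and $b_{-2}^2=b_1^2+3b_{-1}^2-3$. Put
$$
\sigma:=b_1+b_{-1},\qquad t:=2b_1+\re b_{-2}.
$$
The number $b_{-2}$ is either imaginary throughout $U$ or positive throughout $U$. In the first case the Jacobian of $(\sigma,t)$ with respect to $(b_1,b_{-1})$ is $-2$. In the second it is $(3b_{-1}-b_1)/b_{-2}-2$, which can vanish only on a conic. So there is an interior point $\omega_0$ of $U$ near which $(\sigma,t)$ are coordinates. For $w=2\pi m/\beta$ we have
$$
e^{g_1w}=e^{2\pi im\sigma},\qquad Q=|Q|e^{-2\pi imt}.
$$

{\it Step 3: a change of sign.} Let $K:=g_1(g_1+g_2)$ and $K_0:=K(\omega_0)$. Since $\im K=(\beta_1+\beta_{-1})\re g_2<0$, there is $\phi\in(0,\pi)$ with $K_0e^{i\phi}=|K_0|$, and $|K_0|>|\re K_0|$. For large $m$, choose integers $l$ and $l'$ nearest to $m\sigma(\omega_0)$ and $mt(\omega_0)$. Consider the arc
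$$
I_m:=\{\sigma=l/m,\ \ \phi\le2\pi(mt-l')\le\phi+\pi\}.
$$
These arcs shrink to $\omega_0$ as $m\to\infty$. On $I_m$ we have $e^{g_1w}=1$ and $Q\ne1$, so $\xi(0,\omega)\ne0$ by Lemma \ref{Coefficient}. Also $|P|\le|P/Q|=e^{w\re g_2}\to0$. The same lemma therefore gives
$$
-|Q|\,\gamma(0,\omega)=K_0\left(e^{2\pi imt}-|Q|\right)+o(1)\qquad\mbox{on $I_m$, as }m\to\infty.
$$
At the two ends of $I_m$, the real part of the right side is $\pm|K_0|-|Q|\re K_0+o(1)$. As $|Q|\le1$, we can fix $m$ so that $\re\gamma(0,\cdot)$ has strictly opposite signs at the two ends.

{\it Step 4: the reduced equation.} For small $\varepsilon$ write $\log(1+\varepsilon^2\gamma)=\varepsilon^2L(\varepsilon,\omega)$, where $L$ is smooth and $L(0,\cdot)=\gamma(0,\cdot)$. By \eqref{Reduced}, we have $F_{w,1}=0$ provided that
$$
\sigma=\frac lm-\frac{\varepsilon^2}{2\pi m}\im L(\varepsilon,\sigma,t),\qquad \re L(\varepsilon,\sigma,t)=0.
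$$
For $t$ in the range of $I_m$, the contraction principle solves the first equation by a continuous function $\sigma(\varepsilon,t)=l/m+O(\varepsilon^2)$. By Step 3 and the intermediate value theorem, the second equation then has a root $t$.

Thus for every small $\varepsilon>0$ there is a parameter $\omega$, at distance $O(\varepsilon^2)$ from $I_m$, for which \eqref{System} has a solution of norm $O(\varepsilon)$. It satisfies $c_1=\varepsilon$ and, by continuity of $\xi$, also $c_2\ne0$.

{\it Step 5: the profiles.} By Lemma \ref{RealCurve}, $v$ vanishes on the graphs of analytic profiles $f_1$ and $f_2$, with $f_1\to0$ and $f_2-w\to0$ in $C^2$ as $\varepsilon\to0$. The function \eqref{ufromv} solves \eqref{D1}--\eqref{D3} for both profiles. By Lemma \ref{Direct} it is the total field of both. Since $A_1\ne0$, neither profile is flat.

Suppose that $f_2(x)=f_1(x-x_0)+y_0$. Then $y_0>0$, and \eqref{Translate} gives $|A_2|=|A_2|e^{y_0\im\beta_2}$. This is impossible, since $A_2\ne0$ and the order $2$ is evanescent.
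\end{proof}

\subsection{Normal incidence}\label{NormalSection}
For $\theta=0$ the numbers $g_n$ vanish for all large $n$, so the argument above does not apply. An elementary argument takes its place.

\begin{theorem}\label{Normal}
Let $\theta=0$, and let $f$ be any non-flat profile of period $2\pi/J$, where $J>k$ is an integer. Then infinitely many non-flat real analytic profiles have the same data as $f$. For $k<1$ this applies to every non-flat profile.
\end{theorem}
\begin{proof}
By Lemma \ref{Direct}, $u=u_f$ has period $2\pi/J$. Hence all nonzero terms with $n\ne0$ in \eqref{D3} are evanescent. The flux through $\Gamma_f$ is zero, so $A_0=e^{2is}$ with $s\in\R$. Then $A_0\bar u$ also solves \eqref{D1}--\eqref{D3}, and so $u=A_0\bar u$.

It follows that $e^{-is}u$ is real. It differs from $2\cos(ky+s)$ by a function that tends to zero, together with its gradient, as $y\to\infty$. Near each sufficiently high zero of the cosine, $u$ therefore vanishes on an analytic periodic graph, and $u$ is the total field of that graph. Since $f$ is not flat, some $A_n$ with $n\ne0$ is nonzero. So none of these graphs is flat.
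\end{proof}

\section{Uniqueness for shallow gratings}\label{Uniqueness}
\subsection{Representation of the field}
For a $C^2$ profile the series \eqref{D3} need not converge down to the grating. The next lemma replaces it.

\begin{lemma}\label{Representation}
Fix $(k,\theta)$ with $\theta>0$, and let $\max|f''|\le\delta$ with $\delta$ small. After a vertical translation we have $\|f\|_{C^2}\le C\delta$, and $u_f$ has the form \eqref{ufromv} with
\begin{equation}\label{Vekua}
v=\frac{\sin\beta(y-i\tau)}{\beta}+(e^{y\Lambda}\varphi)(\zeta)+\overline{(e^{yM}\psi)(\zeta)},\qquad \zeta=e^{ix-y},
\end{equation}
where $\varphi,\psi\in\cH$ and $\tau\in\R$. With $N:=\|\varphi\|+\|\psi\|$,
\begin{equation}\label{Lower}
N\le C\delta,\qquad|\tau|\le CN^2,\qquad\|\varphi-\psi\|\le C\delta N.
\end{equation}
\end{lemma}
\begin{proof}
Translate so that $f(0)=0$. Then $\|f\|_{C^2}\le C\delta$ by periodicity. For $\rho\in\C$ and $\varphi,\psi\in\cH$, let
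$$
\tilde v:=\beta^{-1}\sin\beta y+\rho e^{i\beta y}+(e^{y\Lambda}\varphi)(\zeta)+\overline{(e^{yM}\psi)(\zeta)}.
$$
This function is real analytic in $\Omega_f$ and continuous up to $\Gamma_f$. For $y>\max f$, the function $-2i\beta e^{i\alpha x}\tilde v$ has the form \eqref{D3}. By analyticity it solves the Helmholtz equation in all of $\Omega_f$.

On $\Gamma_f$, the last three terms of $\tilde v$ differ from $\rho+\varphi+\bar\psi$ by $O(\delta(|\rho|+N))$ in $C^{1/2}$. By Lemma \ref{Splitting} and a Neumann series, we can solve $\tilde v|_{\Gamma_f}=0$ with $|\rho|+N\le C\delta$. Lemma \ref{Direct} then gives $u_f=-2i\beta e^{i\alpha x}\tilde v$.

Define $y_0=O(\delta)$ by $e^{-2i\beta y_0}=1+2i\beta\rho$. The first two terms of $\tilde v$ add up to $e^{-i\beta y_0}\beta^{-1}\sin\beta(y-y_0)$. We divide by $e^{-i\beta y_0}$ and translate by $\re y_0$. This changes $N$ by a bounded factor and gives \eqref{Vekua} with $\tau=\im y_0$.

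For $y>\max f$, formula \eqref{Vekua} is \eqref{Ansatz}, with $c_n$ and $d_n$ the Taylor coefficients of $\varphi$ and $\psi$. The flux through $\Gamma_f$ is zero, so \eqref{Flux} gives $|\tau|\le CN^2$. Finally, the imaginary part of $v|_{\Gamma_f}=0$ shows that $\im(\varphi-\psi)=O(|\tau|+\delta N)$ in $C^{1/2}(\partial D_f)$. Lemma \ref{Splitting} now yields the last inequality in \eqref{Lower}.
\end{proof}

\subsection{Uniqueness}
The hypothesis of the following theorem holds for almost every $(k,\theta)$. It holds for every oblique wave with $k(1-|\sin\theta|)<1$, since there is then no integer $n$ to test.

\begin{theorem}\label{Unique}
Let $\theta\ne0$, and assume that $(\beta_n+\beta_{-n})/\beta$ is irrational for every integer $n$ with $1\le n\le k(1-|\sin\theta|)$. For each $H>0$ there is $\delta>0$ with the following property. If two different profiles have the same data and satisfy
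$$
\max|f_1''|\le\delta,\qquad\max|f_2''|\le\delta,\qquad\max|f_1-f_2|\le H,
$$
then both are flat. If $k\cos^2\theta<2|\sin\theta|$, the same is true for $H=\infty$.
\end{theorem}
\begin{proof}
We may assume that $\theta>0$ and that $f_2>f_1$ somewhere. We apply Lemma \ref{Representation} to $f=f_1$, translating both profiles together. It suffices to show that $N=0$, for then $A_n=0$ for all $n\ne0$.

{\it Step 1: the position of $f_2$.} We have $v=\beta^{-1}\sin\beta y+O(\delta)$ throughout $\Omega_{f_1}$. For $y\le1$ this follows from \eqref{Vekua}, and for $y\ge1$ from \eqref{Ansatz} and Cauchy's estimate $|c_n|+|d_n|\le Ne^{C\delta n}$. Since $v$ vanishes on the part of $\Gamma_{f_2}$ above $\Gamma_{f_1}$, and $f_2$ has oscillation $O(\delta)$, it follows that
$$
f_2=w+O(\delta),\qquad w=j\pi/\beta,
$$
for an integer $j\ge0$.

If $j=0$, then $u_{f_1}$ vanishes on the boundary of the nonempty open set $\{f_1<y<f_2\}$, which lies in a horizontal strip of width less than $\pi/k$. Green's identity and Poincar\'e's inequality give $u_{f_1}=0$ in that set, and hence everywhere. This is absurd. So $j\ge1$, and $v=0$ on all of $\Gamma_{f_2}$.

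{\it Step 2: continuation of the upper curve.} Put $\varphi_w:=e^{w\Lambda}\varphi$ and $\psi_w:=e^{wM}\psi$. We claim that
\begin{equation}\label{Upper}
\|\psi_w\|\le CN,\qquad\|\varphi_w-\psi_w\|\le CN^2,
\end{equation}
where $C$ and the required smallness of $\delta$ depend on $w$ only through a bound for $\|e^{w\Lambda}\|$.

Let $s:=\pi/(2\beta)$ and $S:=\{f_1(x)<y<w+s\}$. Let $\cB$ be the Banach algebra of $2\pi$-periodic holomorphic functions of $x+iy$ in $S$ that belong to $C^{1/2}(\overline S)$. For small $\eta\in\cB$, we interpret $V$ by the formula
$$
V(\zeta,w+\eta)=(-1)^j\frac{\sin\beta(\eta-i\tau)}{\beta}+\sum_{l\ge0}\frac{\eta^l}{l!}\Lambda^l\varphi_w+\sum_{n\ge1}\bar d_n\zeta^{-n}e^{(\bar q_n-n)(w+\eta)},
$$
and we interpret $V^\sharp$ in the same way. Near $\Gamma_{f_2}$ these formulas agree with the original series. Since $w\re q_n\le2s\re q_n\le C-2sn$, the $n$th term of the last sum has norm at most
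$$
CNn^{1/2}\exp\big(n(C\delta+2\|\eta\|-s)\big).
$$
So the sum converges, uniformly in $j$. As $\|\varphi_w\|\le CN$, the contraction principle gives $\eta\in\cB$ with $V(\zeta,w+\eta)=0$ and $\|\eta\|\le CN$.

At a point of $\Gamma_{f_2}$, both $\eta$ and $y-w$ are small roots of $V(\zeta,w+\cdot)$. This function is injective near $0$, so $\eta=y-w$ there. By \eqref{Restrict}, $V^\sharp(\zeta,w+\eta)$ vanishes on $\Gamma_{f_2}$, and hence in all of $S$. Expanding the two equations, we obtain in $\cB$
$$
(-1)^j\eta+\varphi_w+R=O(N^2),\qquad
(-1)^j\eta+\psi_w+R^\sharp=O(N^2+N\|\psi_w\|),
$$
where $R$ and $R^\sharp$ contain only negative powers of $\zeta$.

The projection onto the positive powers is bounded from $\cB$ to $\cH$, uniformly in $j$. Indeed, for $y\le s/2$ one subtracts the nonpositive part, whose coefficients are estimated on the line $y=s$. For $y\ge s/3$ one estimates the positive coefficients on the line $y=s/4$. Projecting the difference of the two equations gives
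$$
\|\varphi_w-\psi_w\|\le C(N^2+N\|\psi_w\|).
$$
As $N\le C\delta$, this proves \eqref{Upper}.

{\it Step 3: finite $H$.} Only finitely many $j$ can occur. For each of them, $e^{g_nw}\ne1$ for all $n$, by Lemma \ref{Exponents} and the irrationality assumption. Moreover $e^{g_nw}\to e^{-2\alpha w}\ne1$. Lemma \ref{Multiplier}, applied to the reciprocal sequence, shows that $e^{w\Lambda}-e^{wM}$ has a uniformly bounded inverse on $\cH$. By \eqref{Lower} and \eqref{Upper},
$$
\|\varphi\|\le C\|\varphi_w-e^{wM}\varphi\|\le C\big(N^2+\|\varphi-\psi\|\big)\le C\delta N.
$$
Hence $N\le C\delta N$, and $N=0$ if $\delta$ is small.

{\it Step 4: $H=\infty$.} The additional assumption says that $\beta^2<2\alpha$. Then $(n+\alpha)^2-k^2>n^2$, so $\re(p_n+n)<0$ for all $n\ge1$. Also $(n-\alpha)^2-k^2<n^2$, so $\re(q_n+n)>0$. By Lemma \ref{Multiplier}, $\|e^{w\Lambda}\|\le C$ and $\|e^{-wM}\|\le Ce^{-\kappa w}$ for all $w\ge0$. Thus \eqref{Upper} holds uniformly in $j$, and
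$$
N\le2\|\psi\|+\|\varphi-\psi\|\le C(e^{-\kappa w}+\delta)N.
$$
If $N>0$ and $\delta$ is small, this bounds $w$ in terms of $(k,\theta)$ alone. Step 3 then gives a contradiction.
\end{proof}

\section{Summary}\label{Summary}
One plane wave does not in general determine a non-flat smooth grating. This is so even for real analytic profiles, at oblique incidence and away from Rayleigh frequencies. The uniqueness theorem for polygonal gratings therefore does not extend to smooth ones, and connected boundaries do not restore uniqueness in the periodic setting. For shallow profiles at bounded distance from each other, oblique counterexamples occur for a dense set of waves above the threshold $k(1-|\sin\theta|)=1$, and for no wave below it.

Several questions remain open. Theorem \ref{Unique} requires both profiles to be shallow, and we do not know whether a generic oblique wave determines every non-flat smooth profile. Theorem \ref{Main} gives a dense set of waves, not an open one. Our construction starts from two parallel lines and does not decide the conjecture of \cite{WY} for bounded connected obstacles.

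\section{Appendix}\label{Appendix}
{\bf Proof of Lemma \ref{Multiplier}}:
\begin{proof}
For $n\ge n_0$ we have $a_n=a_\infty+\sum_{l\ge1}e_ln^{-l}$, and $\epsilon_0:=\sum_{l\ge1}|e_l|n_0^{-l}$ is as small as we wish when $n_0$ is large. Write $\varphi\in\cH$ as a polynomial of degree less than $n_0$ plus $\zeta^{n_0}\chi(\zeta)$. The domain $D_f$ lies between the discs of radii $e^{-1/2}$ and $e^{1/2}$. By Cauchy's estimates, $\|\varphi\|$ is therefore equivalent, uniformly in $f$, to $\|\chi\|_{C^{1/2}}$ plus the sum of the moduli of the coefficients of the polynomial.

The operator $A$ acts diagonally on the polynomial. On the second term, division of the $n$th Taylor coefficient by $n$ replaces $\chi$ by
$$
T\chi(\zeta):=\int_0^1t^{n_0-1}\chi(t\zeta)\,dt.
$$
Since $D_f$ is star-shaped, $\|T\|\le1/n_0$ in $C^{1/2}(\overline{D_f})$. So $A$ acts on $\chi$ as $a_\infty+\sum_{l\ge1}e_lT^l$, which differs from $a_\infty$ by an operator of norm at most $\epsilon_0$. This proves that $A$ is uniformly bounded.

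For the second assertion, choose $n_0$ so that $\epsilon_0<-\re a_\infty$. Then $e^{wA}$ has norm at most $e^{w(\re a_\infty+\epsilon_0)}$ on $\chi$. On the polynomial it multiplies the finitely many coefficients by the decaying factors $e^{wa_n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bao} G. Bao, {\it A uniqueness theorem for an inverse problem in periodic diffractive optics}, Inverse Problems, 10 (1994), pp. 335--340.

\bibitem{BZZ} G. Bao, H. Zhang and J. Zou, {\it Unique determination of periodic polyhedral structures by scattered electromagnetic fields}, Trans. Amer. Math. Soc., 363 (2011), pp. 4527--4551.

\bibitem{EH} J. Elschner and G. Hu, {\it Global uniqueness in determining polygonal periodic structures with a minimal number of incident plane waves}, Inverse Problems, 26 (2010), 115002.

\bibitem{EY} J. Elschner and M. Yamamoto, {\it Uniqueness in determining polygonal periodic structures}, Z. Anal. Anwend., 26 (2007), pp. 165--177.

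\bibitem{HK} F. Hettlich and A. Kirsch, {\it Schiffer's theorem in inverse scattering theory for periodic structures}, Inverse Problems, 13 (1997), pp. 351--361.

\bibitem{K93} A. Kirsch, {\it Diffraction by periodic structures}, in Inverse Problems in Mathematical Physics, Lecture Notes in Phys. 422, Springer, 1993, pp. 87--102.

\bibitem{K94} A. Kirsch, {\it Uniqueness theorems in inverse scattering theory for periodic structures}, Inverse Problems, 10 (1994), pp. 145--152.

\bibitem{Lewy} H. Lewy, {\it On the reflection laws of second order differential equations in two independent variables}, Bull. Amer. Math. Soc., 65 (1959), pp. 37--58.

\bibitem{Planar} {\it Nonuniqueness in planar inverse obstacle scattering for a single incident plane wave}, preprint, arXiv:2612.35174, 2026.

\bibitem{Pom} Ch. Pommerenke, {\it Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Vekua} I. N. Vekua, {\it New Methods for Solving Elliptic Equations}, North-Holland, 1967.

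\bibitem{WY} C. Wu and J. Yang, {\it Nonuniqueness in inverse scattering from a single plane wave: I. Schiffer's problem}, preprint, arXiv:2612.38266, 2026.

\end{thebibliography}

\end{document}
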